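\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\kU}{\mathbf{kU}}
\newcommand{\KU}{\mathbf{KU}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\JJ}{\mathbf{J}}
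\newcommand{\BGS}{\mathbf{BG}_\ell(\mathbf S)}
\newcommand{\CP}{\bC P^\infty}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title{A short proof of the Stable Adams Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55Q50, 55P47, 55R15}
\keywords{stable Adams conjecture, $J$-homomorphism, Galois symmetry}

\begin{abstract}
We give a short proof that the $\ell$-complete complex $\JJ$-map is invariant,
as a map of spectra, under the Adams operation $\psi^p$ for $p\neq\ell$. The
homotopy exists already before group completion. The only input from algebraic
geometry is Artin's lemma that a mod-$\ell$ cohomology class on a smooth complex
variety is \'etale locally constant. The proof needs neither Suslin's computation
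of the $K$-theory of $\bC$ nor reduction to positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Adams \cite{Adams} conjectured that the operation $\psi^p$ does not change the
stable spherical fibration of a vector bundle over a finite complex, once $p$ is
inverted. Quillen \cite{Quillen} and Sullivan \cite{Sul} proved this. The stable
form of the conjecture asks, for complex bundles, that $J$ and $J\circ\psi^p$ be
homotopic as maps of spectra.

Fix a prime $\ell$, and let $G_\ell(S^{2n})$ be the monoid of pointed
self-equivalences of the completed sphere $S^{2n}_\ell$. Direct sum and completed
smash product make
$$\cM=\coprod_{n\geq0}BGL_n(\bC),\qquad
\cM_\ell=\coprod_{n\geq0}BGL_n(\bC)_\ell,\qquad
\cG=\coprod_{n\geq0}BG_\ell(S^{2n})$$
into $E_\infty$-spaces. Their group completions are, respectively, the connective
$K$-theory spectrum $\kU$, the spectrum
$$\kk\ =\ \kU_\ell\times_{\mathbf K(\bZ_\ell,0)}\mathbf K(\bZ,0),$$
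and a spectrum denoted $\BGS$. One-point compactification defines a map
$\cJ_\ell:\cM_\ell\to\cG$ with group completion $\JJ_\ell$ (see Definition
\ref{defn:J}). We prove the main theorem of Friedlander's paper \cite{F26}.

\begin{thm}
\label{thm:main}
For every prime $p\neq\ell$, there is a homotopy of maps of spectra
$$\JJ_\ell\ \simeq\ \JJ_\ell\circ(\psi^p)_\ell:\ \kk\ \to\ \BGS.$$
\end{thm}

It is obtained by group completion from the following unstable statement. Both
appear below as Theorem \ref{thm:stable-adams}, and the oriented and $\ell$-local
versions follow in Corollary \ref{cor:oriented}.

\begin{thm}
\label{thm:unstable}
The $E_\infty$-space $\cM_\ell$ has an automorphism $\Psi$, with group completion
$(\psi^p)_\ell$, such that $\cJ_\ell\simeq\cJ_\ell\circ\Psi$ as maps of
$E_\infty$-spaces.
\end{thm}

Proofs of the stable conjecture were announced in \cite{F-S}, and one appeared in
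\cite{F80} with a mistake concerning orientations. The corrected treatments, by
Friedlander \cite{F26} and by Bhattacharya and Kitchloo \cite{B-K}, construct
algebraic spheres with smash products, take their rigid \'etale homotopy types,
and apply a classification theory for fibrations of $\Gamma$-spaces. Bachmann,
Burklund and Xu give a motivic approach \cite[\S4, Remark 4.10]{BBX}.

The shortest earlier argument known to us comes from Clausen
\cite[Lemma 2.2]{Clausen}. He writes the one-point compactification $V^+$ as the
cone of $V-0\to V$ and deduces from \'etale homotopy theory that the completed
$\JJ$-map, restricted to the algebraic $K$-theory spectrum $K(\bC)$, is invariant
under field automorphisms of $\bC$. To get from there to Theorem \ref{thm:main},
one invokes Suslin's theorem $K(\bC)_\ell\simeq\kU_\ell$ \cite{Suslin}, whose proof
uses rigidity for henselian local rings and homological stability for discrete
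linear groups.

Our proof removes Suslin's theorem, and algebraic $K$-theory with it. From \'etale
homotopy theory it keeps a single lemma (Theorem \ref{thm:Artin}), which is a step
in the proof of the comparison theorem. It also yields Theorem
\ref{thm:unstable}, which the route through $K(\bC)$ does not.

The underlying idea is Sullivan's \cite{Sul}: an automorphism of $\bC$ acts on the
completion of the sphere fibration $BGL_{n-1}\to BGL_n$. To make this action respect
direct sums, we regard $BGL_n$ as the space of pairs $(V,v)$ with $v\in V$, and
$BGL_{n-1}$ as the subspace where $v\neq0$. As $n$ varies, the former spaces form a
commutative monoid and the latter form an ideal in it. This structure involves only
cartesian products, so any natural symmetry preserves it. We form Clausen's cones
only afterwards, fiberwise and among spaces, where their compatibility with smash
products is formal.

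Section \ref{sec:completion} constructs the symmetry. Section \ref{sec:J} recovers
$\cJ_\ell$ from the monoid and its ideal, Section \ref{sec:Adams} identifies the
symmetry with $\psi^p$, and Section \ref{sec:stable} concludes.

We work with $\infty$-categories as in \cite{HA} and write $\cS$ for that of
spaces. Limits, colimits and fibers are homotopical, and an $E_\infty$-space is a
special $\Gamma$-space \cite{Segal}. We write $Y_\ell$ for the Bousfield--Kan
$\bZ/\ell$-completion \cite{Bo-Kan}. A mod-$\ell$ equivalence is a map inducing an
isomorphism on $H_*(-,\bZ/\ell)$, and $L$ is Bousfield's localization at these maps
\cite{Bo}; for nilpotent $Y$ one has $LY\simeq Y_\ell$. The complex points $X(\bC)$
of a variety always carry the analytic topology.

\section{$\bZ/\ell$-completions and automorphisms of $\bC$}
\label{sec:completion}

Let $\cV$ be the category of smooth quasi-projective complex varieties, not
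necessarily connected, with the \'etale topology. We use the following classical
result; see \cite[Exp.~XI, \S4]{SGA4} or the proof of \cite[Thm III.3.12]{Milne}.

\begin{thm}[Artin]
\label{thm:Artin}
Let $X\in\cV$ and $\alpha\in H^i(X(\bC),\bZ/\ell)$. Then $X$ has an \'etale covering
$\{U_j\to X\}$ such that the restriction of $\alpha$ to each $U_j(\bC)$ is zero if
$i>0$ and constant if $i=0$.
\end{thm}

Let $\cP$ be the $\infty$-category of presheaves of spaces on $\cV$, and let
$|-|:\cP\to\cS$ be the colimit-preserving extension of $X\mapsto X(\bC)$. It
preserves finite products, since it does so on varieties and products distribute
over colimits. For a space $K$, let $\ul K\in\cP$ be the \'etale sheafification of
the constant presheaf $K$.

A field automorphism $\sigma$ of $\bC$ acts on $\cV$ by
$X^\sigma=X\otimes_{\bC,\sigma}\bC$, and hence on $\cP$ by the rule
$F^\sigma(X^\sigma)=F(X)$.

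\begin{defn}
\label{defn:wedge}
Let $\cK\subset\cS$ be the smallest full subcategory which contains
$K(\bZ/\ell,n)$ for all $n\geq0$ and is closed under finite limits. For $F\in\cP$,
set
$$F^\wedge\ =\ \varprojlim_{K\in\cK,\ F\to\ul K}K.$$
That is, $(-)^\wedge:\cP\to\cS$ is the right Kan extension of the inclusion
$\cK\subset\cS$ along $K\mapsto\ul K$. Call $F$ \emph{good} if $|F|$ is empty or
simply connected of finite type.
\end{defn}

The next proposition is a form of the comparison theorem of Artin and Mazur
\cite{A-M}. The approach through constant sheaves is known, see for instance
\cite{Car}. We include the proof, which is brief.

\begin{prop}
\label{prop:wedge}
\mbox{}
\begin{enumerate}
\item There is a natural map $|F|\to F^\wedge$, which for good $F$ is the
$\bZ/\ell$-completion of $|F|$. In particular, $(-)^\wedge$ preserves finite
products of good presheaves.
\item For each automorphism $\sigma$ of $\bC$ there is an equivalence
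$\theta:F^\wedge\to(F^\sigma)^\wedge$, natural in $F\in\cP$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The right adjoint $R$ of $|-|$ is given by $RK(X)=\Map(X(\bC),K)$. On complex
points, an \'etale covering of $X$ becomes a surjective local homeomorphism, so its
\v Cech nerve has colimit $X(\bC)$ \cite{D-I}. Hence $RK$ is a sheaf, and the
inclusion of constant maps induces a natural map $\ul K\to RK$.

We claim that this is an equivalence for $K\in\cK$. Both sides preserve finite
limits, so we may take $K=K(\bZ/\ell,n)$. Both are then $n$-truncated sheaves of
loop spaces, and it suffices to compare homotopy sheaves. The $i$-th homotopy sheaf
of $RK$ is the sheafification of $X\mapsto H^{n-i}(X(\bC),\bZ/\ell)$. By Theorem
\ref{thm:Artin} it is the constant sheaf $\bZ/\ell$ for $i=n$ and zero otherwise,
which proves the claim.

By adjunction, $F^\wedge=\varprojlim_{Y\to K}K$ with $Y=|F|$. This is Sullivan's
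pro-$\ell$ completion of $Y$, and it receives a natural map from $Y$. It is empty if
$Y$ is, because $\emptyset\in\cK$. For $Y$ simply connected of finite type it is well
known to be $Y_\ell$. Indeed, let $Y_s$ be the $s$-th Postnikov truncation of the
$s$-th stage of the Bousfield--Kan tower. Its homotopy groups are finite
$\ell$-groups, so $Y_s\in\cK$. The map $\varinjlim_s\Map(Y_s,K)\to\Map(Y,K)$ is an
equivalence for $K=K(\bZ/\ell,n)$ by \cite[III, \S6]{Bo-Kan}, hence for all
$K\in\cK$. This says that the tower is initial in the index category, so the limit
is $\varprojlim_sY_s=Y_\ell$.

(2) Since $X\mapsto X^\sigma$ is an automorphism of the site $\cV$, the
autoequivalence $F\mapsto F^\sigma$ of $\cP$ commutes with sheafification. It also
fixes constant presheaves. Thus $\ul K^\sigma\simeq\ul K$ naturally in $K$, and so
the Kan extension along $K\mapsto\ul K$ is unchanged by precomposition with
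$(-)^\sigma$.
\end{proof}

\section{Graded pairs and the $\JJ$-map}
\label{sec:J}

Let $\cL$ be the $\infty$-category of pointed $L$-local spaces. By the K\"unneth
theorem, smash products preserve mod-$\ell$ equivalences. So $\cL$ is symmetric
monoidal under $L(Y\wedge Z)$, and $L:\cS_*\to\cL$ is a symmetric monoidal functor
\cite[2.2.1.9]{HA}. The $E_\infty$-space $\cG$ consists of the objects
$S^{2n}_\ell$ of $\cL$ and the equivalences between them.

\begin{defn}
\label{defn:J}
Let $\cJ:\cM\to\cG$ be the $E_\infty$-map $V\mapsto L(V^+)$. Let
$\cJ_\ell:\cM_\ell\to\cG$ be its unique extension to an $E_\infty$-map, and let
$\JJ_\ell:\kk\to\BGS$ be the group completion of $\cJ_\ell$.
\end{defn}

Two points here need justification. First, the universal cover of each component
of $\cG$ is $\ell$-complete, since its homotopy groups are finitely generated
$\bZ_\ell$-modules. The components of $\cM$ and $\cM_\ell$ are simply connected, so
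$\Map(\cM_\ell^{\times r},\cG)\simeq\Map(\cM^{\times r},\cG)$ for all $r$. Hence the
extension exists and is unique. Second, the group completion of $\cM_\ell$ has
zeroth space $\bZ\times\varinjlim_nBGL_n(\bC)_\ell$ by \cite{Mc-Seg}. The map to it
from $\kU$ is therefore an isomorphism on $\pi_0$ and tensors the higher homotopy
groups with $\bZ_\ell$, which identifies it with $\kk$.

We now formalize the notion of a graded commutative monoid with an ideal, in the
manner of J.~Smith's ideals of ring spectra \cite{Hovey}. Regard the discrete
category $\bN$ as symmetric monoidal under addition, and the category
$[1]=\{0\to1\}$ as symmetric monoidal under multiplication.

\begin{defn}
\label{defn:pair}
A \emph{graded pair} in an $\infty$-category $\cC$ with finite products is a lax
symmetric monoidal functor $E:\bN\times[1]\to(\cC,\times)$.
\end{defn}

Thus $E$ has maps $E(n,0)\to E(n,1)$ and coherently commutative products
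$E(m,i)\times E(n,j)\to E(m+n,ij)$. By \cite[2.4.1.7]{HA}, graded pairs form a full
subcategory of the diagrams in $\cC$ of one fixed shape, defined by Segal's product
condition. Consequently a functor which preserves the products involved carries
graded pairs to graded pairs, and \emph{every} natural transformation between two
such functors induces a map of graded pairs.

\begin{ex}
\label{ex:A}
For $X\in\cV$, let $A(n,1)(X)$ be the groupoid of pairs $(V,v)$, where $V$ is a
trivializable algebraic vector bundle of rank $n$ on $X$ and $v$ is a section. Let
$A(n,0)(X)$ be the full subgroupoid on which $v$ vanishes nowhere. The operation
$$(V,v),\ (W,w)\ \mapsto\ (V\oplus W,(v,w))$$
makes $A$ a graded pair in $\cP$, because $(v,w)$ vanishes nowhere as soon as one of
$v,w$ vanishes nowhere.

The presheaves $A(n,0)$ and $A(n,1)$ are the bar constructions of $GL_n$ acting on
$\bA^n-0$ and $\bA^n$, with products and symmetries given by block sums and block
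permutations. Hence $|A|$ is the graded pair of Borel constructions
$$(\bC^n-0)_{hGL_n(\bC)}\ \to\ (\bC^n)_{hGL_n(\bC)}$$
with the same products and symmetries. This map is $BGL_{n-1}(\bC)\to BGL_n(\bC)$
for $n>0$ and $\emptyset\to *$ for $n=0$, so every $A(n,i)$ is good. By Proposition
\ref{prop:wedge}(1), $A^\wedge$ is a graded pair of spaces, and $|A|\to A^\wedge$ is
a map of graded pairs which completes each term.
\end{ex}

For a graded pair $E$ of spaces, let $M_E$ be the $E_\infty$-space
$\coprod_nE(n,1)$. For $x\in E(n,1)$, let $E_x$ be the fiber of $E(n,0)\to E(n,1)$
over $x$, and put
$$T_E(x)\ =\ L\Cone(E_x\to *)\ \in\ \cL.$$
Mapping cones are pointed at the cone point, so that $\Cone(\emptyset\to *)=S^0$.

\begin{lemma}
\label{lem:T}
The functor $T_E:M_E\to\cL$ is lax symmetric monoidal. For a map of graded pairs
$f:E\to E'$, the maps $E_x\to E'_{f(x)}$ induce a symmetric monoidal natural
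transformation $T_E\to T_{E'}\circ f$.
\end{lemma}

\begin{proof}
For any symmetric monoidal $\infty$-category $\cC$, the Grothendieck construction
identifies lax symmetric monoidal functors $\cC\to\cS$ with symmetric monoidal
functors $\cE\to\cC$ which are left fibrations (\cite[Prop.~A.2.1]{Hinich}; see also
\cite[Thm 2.1]{Ramzi}). Let $\cE\to\bN\times[1]$ correspond to $E$. The graded pair
$(n,i)\mapsto E(n,1)$ corresponds to $M_E\times[1]$, and it receives a natural map
from $E$. This gives a symmetric monoidal functor
$$\cE\ \to\ M_E\times[1],$$
which is a left fibration because it is a map between left fibrations. It
corresponds in turn to a lax symmetric monoidal functor $M_E\times[1]\to\cS$. By the
universal property of Day convolution \cite[\S2.2.6]{HA}, this is the same as a lax
symmetric monoidal functor
$$M_E\ \to\ \Fun([1],\cS),\qquad x\mapsto(E_x\to *).$$
The Day convolution of arrows is their pushout product, and
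$\Cone:\Fun([1],\cS)\to\cS_*$ is symmetric monoidal from the pushout product to the
smash product. Composing with $L\circ\Cone$ gives $T_E$. A map $f$ induces a
symmetric monoidal functor $\cE\to f^*\cE'$ over $M_E\times[1]$, and hence the
required transformation.
\end{proof}

By Example \ref{ex:A}, forgetting $v$ identifies $M_{|A|}$ with $\cM$ and
$M_{A^\wedge}$ with $\cM_\ell$.

\begin{prop}
\label{prop:J}
The functor $T_{A^\wedge}$ is an $E_\infty$-map $\cM_\ell\to\cG$, and as such it is
homotopic to $\cJ_\ell$.
\end{prop}

\begin{proof}
The Borel construction is the Grothendieck construction over $\cM$. So for $E=|A|$,
the functor $\cM\to\Fun([1],\cS)$ in the preceding proof is
$V\mapsto(V-0\subset V)$, with products given by direct sum. Consider the inclusions
of pairs of topological spaces
$$(V,\ V-0)\ \subset\ (V^+,\ V^+-0)\ \supset\ (V^+,\ \infty).$$
They are $GL(V)$-equivariant and commute strictly with products, which for all three
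pairs are restrictions of $V^+\times W^+\to(V\oplus W)^+$. Both induce equivalences
of mapping cones, the first by excision and the second because $V^+-0$ is
contractible. Thus $T_{|A|}\simeq\cJ$ as symmetric monoidal functors.

By Lemma \ref{lem:T}, the map $|A|\to A^\wedge$ now gives a symmetric monoidal
transformation $\cJ\to T_{A^\wedge}|_{\cM}$. In rank $0$ both fibers are empty. In
rank $n>0$ the map of fibers is $S^{2n-1}\to S^{2n-1}_\ell$, since completion
preserves fibrations with connected fiber and simply connected base
\cite[II.5.1]{Bo-Kan}. This is a mod-$\ell$ equivalence, so the transformation is an
equivalence.

As $\cM\to\cM_\ell$ is bijective on components, it follows that $T_{A^\wedge}$ takes
values in $\cG$ and that its lax monoidal structure maps are equivalences. It is
therefore an $E_\infty$-map extending $\cJ$, and $\cJ_\ell$ is the only such map.
\end{proof}

\section{Adams operations}
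\label{sec:Adams}

Let $\mu\subset\bC^*$ be the discrete group of $\ell$-power roots of unity. Since
$p\neq\ell$, the rule $\zeta\mapsto\zeta^p$ defines an automorphism of the field
$\bQ(\mu)$. Fix an extension of it to an automorphism $\sigma$ of $\bC$.

For $X\in\cV$, the projection $X^\sigma\to X$ is an isomorphism of schemes (not over
$\bC$). Pulling back bundles and sections along it preserves direct sums and
nonvanishing, so it gives an equivalence of graded pairs $A^\sigma\simeq A$.

\begin{defn}
\label{defn:Psi}
Let $\Psi$ be the composite
$A^\wedge\stackrel{\theta}{\to}(A^\sigma)^\wedge\simeq A^\wedge$. Because $\theta$ is
natural, $\Psi$ is an automorphism of graded pairs. We also write $\Psi$ for the
induced automorphism of the $E_\infty$-space $\cM_\ell$.
\end{defn}

\begin{lemma}
\label{lem:rank-one}
On $BGL_1(\bC)_\ell=K(\bZ_\ell,2)$, the map $\Psi$ is multiplication by $p$.
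\end{lemma}

\begin{proof}
Put $F=A(1,1)$. The final presheaf $*=\Spec\bC$ has $*^\wedge=*$, so the functor
$(-)^\wedge$ gives a map
$$F(\Spec\bC)=\Map(*,F)\ \to\ \Map(*^\wedge,F^\wedge)=F^\wedge.$$
By naturality of $\theta$, it intertwines $\Psi$ with the self-map of the groupoid
$F(\Spec\bC)$ which applies $\sigma$ to vectors and matrices. Restrict it to $B\mu$,
where $\mu$ acts by scalars on the object $(\bC,0)$. We obtain the standard map
$B\mu\to BGL_1(\bC)_\ell$, and $\sigma$ acts on its source by $\zeta\mapsto\zeta^p$.
Hence $\Psi$ and multiplication by $p$ agree on $B\mu$. Since
$B\mu\to BGL_1(\bC)_\ell$ is a mod-$\ell$ equivalence, they are homotopic.
\end{proof}

It remains to apply a standard splitting principle for stable operations. Let
$j:\Sigma^\infty_+\CP\to\kU$ classify the tautological line bundle $\xi$, and let
$\KU$ be periodic $K$-theory.

\begin{prop}
\label{prop:psi}
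The group completion of $\Psi$ is homotopic to $(\psi^p)_\ell:\kk\to\kk$.
\end{prop}

\begin{proof}
Both maps send the class of $\xi$ to that of $\xi^{\otimes p}$, the first by Lemma
\ref{lem:rank-one}. So it suffices to show that the composite
$$[\kk,\kk]\to[\kk,\KU_\ell]\cong[\kU,\KU_\ell]\to
[\kU,\KU_\ell[\tfrac1\ell]]\cong[\Sigma^\infty_+\CP,\KU_\ell[\tfrac1\ell]]$$
is injective. The first isomorphism holds because $\kU\to\kk$ is an equivalence
after $\ell$-completion. The second holds because $j$ is a rational equivalence, all
coefficients of the Chern character $ch(\xi)=e^{c_1(\xi)}$ being nonzero. The first
arrow is injective because $\kk$ is connective and the fiber of $\kk\to\KU_\ell$ has
homotopy only in negative degrees.

For the second arrow, let $\mathbf N$ be $\KU_\ell$ or $\KU_\ell[\frac1\ell]$, and use
the universal coefficient sequence \cite[IV, \S4]{EKMM}
$$0\to\Ext(\KU_{-1}\kU,\pi_0\mathbf N)\to[\kU,\mathbf N]\to
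\Hom(\KU_0\kU,\pi_0\mathbf N)\to0.$$
The spectrum $\KU$ is a sequential colimit of spectra $\Sigma^{-2n}\Sigma^\infty BU$,
which have only even cells. Hence $\KU_{-1}\kU=\kU_{-1}\KU=0$. The arrow is therefore
the injection $\Hom(\KU_0\kU,\bZ_\ell)\to\Hom(\KU_0\kU,\bQ_\ell)$.
\end{proof}

\section{The Stable Adams Conjecture}
\label{sec:stable}

\begin{thm}
\label{thm:stable-adams}
Let $p\neq\ell$ be primes. Then $\cJ_\ell\simeq\cJ_\ell\circ\Psi$ as $E_\infty$-maps
$\cM_\ell\to\cG$, and $\JJ_\ell\simeq\JJ_\ell\circ(\psi^p)_\ell$ as maps of spectra
$\kk\to\BGS$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:T} to the automorphism $\Psi$ of $A^\wedge$. We obtain a
symmetric monoidal transformation $T_{A^\wedge}\to T_{A^\wedge}\circ\Psi$, which is an
equivalence because $\Psi$ induces equivalences on fibers. By Proposition
\ref{prop:J}, this is a homotopy of $E_\infty$-maps
$\cJ_\ell\simeq\cJ_\ell\circ\Psi$. The second assertion follows by group completion
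and Proposition \ref{prop:psi}.
\end{proof}

Let $\mathbf{BU}$ be the $1$-connected cover of $\kU$, let $\mathbf{BSG}$ be the
$1$-connected spectrum classifying oriented stable spherical fibrations, and let
$\JJ^o:\mathbf{BU}\to\mathbf{BSG}$ be the oriented $\JJ$-map.

\begin{cor}
\label{cor:oriented}
For primes $p\neq\ell$ there are homotopies of maps of spectra
\begin{align*}
\JJ^o_\ell&\simeq\JJ^o_\ell\circ(\psi^p)_\ell:\ \mathbf{BU}_\ell\to\mathbf{BSG}_\ell,\\
\JJ^o_{(\ell)}&\simeq\JJ^o_{(\ell)}\circ(\psi^p)_{(\ell)}:\
\mathbf{BU}_{(\ell)}\to\mathbf{BSG}_{(\ell)}.
\end{align*}
\end{cor}

\begin{proof}
For the first, take $1$-connected covers in Theorem \ref{thm:stable-adams}. For the
second, precompose with $\mathbf{BU}_{(\ell)}\to\mathbf{BU}_\ell$, and note that
$\mathbf{BSG}_{(\ell)}\simeq\mathbf{BSG}_\ell$ because $\mathbf{BSG}$ has finite
homotopy groups.
\end{proof}

\begin{remark}
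The homotopy of Theorem \ref{thm:stable-adams} acts on $S^2_\ell$ with degree $p$, by
Lemma \ref{lem:rank-one}, and hence on $S^{2n}_\ell$ with degree $p^n$. Thus it does
not preserve orientations, in agreement with the corrections to \cite{F80} made in
\cite{B-K} and \cite{F26}. The proof of Theorem \ref{thm:stable-adams} applies
without change when $p$ is replaced by any unit of $\bZ_\ell$.
\end{remark}

\end{document}
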